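\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vcurl}{\operatorname{\mathbf{curl}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Sess}{\sigma_{\mathrm{ess}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Volume integral equations for anisotropic scatterers]{Volume integral equations for anisotropic scatterers of arbitrary shape in two dimensions}
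\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential spectrum of the volume integral operator of two-dimensional electromagnetic scattering when the permittivity is any continuous complex matrix function, the magnetic contrast is bounded and measurable, and the scatterer is any bounded open set. This extends a theorem of Costabel, Darrigrand and Sakly for constant scalar coefficients on Lipschitz domains. The resulting Fredholm criterion is necessary and sufficient, and it is explicit for curvilinear polygons. We compute the index, which can be any integer for non-reciprocal media. For a homogeneous material we find the smallest and the largest essential spectrum over all shapes. In particular, the equation is Fredholm for every shape if and only if no ellipse made of this material has an electrostatic dipole resonance.
\end{abstract}

\maketitle

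\section{Introduction}

Time-harmonic scattering of electromagnetic waves by a penetrable body can be formulated as a volume integral equation (VIE) on the body. If the coefficients jump at its boundary, the equation is strongly singular, and for negative or complex permittivities it may fail to be Fredholm. The materials for which this happens are described by the essential spectrum of the volume integral operator.

For isotropic media this spectrum was studied in \cite{FP,BS,CDS12}. The most precise result in two dimensions is due to Costabel, Darrigrand and Sakly \cite[Theorem~4.7]{CDS}. For a Lipschitz domain and constant scalar contrasts $\eta=1-\epsilon_r$ and $\nu=1-1/\mu_r$, they show that the essential spectrum is
\begin{equation}\label{E:old}
 \{\eta\}\cup\eta\Sigma\cup\{\nu\},
\end{equation}
where $\Sigma-\frac12$ is the essential spectrum of the double layer operator. The set $\Sigma$ is known for polygons \cite{CS,PP}. For a variable scalar permittivity of class $C^1$ on a Lipschitz domain, \cite[Theorem~4.9]{CDS} gives a sufficient condition in terms of $\Sigma$, and Costabel \cite{Co} points out that a necessary one would require a localized version of this set. Among related results for the differential equations, we mention the criterion of \cite[Theorem~9.1]{HKR} for homogeneous isotropic Lipschitz bodies in $\R^3$, the reduction of the anisotropic Maxwell system to scalar operators in \cite{ABMW}, the complementing conditions at smooth anisotropic interfaces in \cite{NS}, and the spectrum of $\Delta^{-1}\Div(\epsilon\nabla\,\cdot\,)$ for real symmetric tensors without jumps in \cite{GNS}.

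In this paper the permittivity is a continuous complex matrix function on the closure of the scatterer, with no assumption of symmetry or sign. The contrast $\nu$ is only bounded, and the boundary has no regularity. The main result, Theorem~\ref{T:main}, gives the essential spectrum and the index in this generality. The point $\eta$ in \eqref{E:old} becomes a family of filled ellipses. The set $\eta\Sigma$ becomes the set of solutions $\lambda$ of
\[
 (\lambda+\delta)^2-\gamma^2=t\,\big((\lambda-\delta)^2-\gamma^2\big),\qquad t\in\cT_x,
\]
at the boundary points $x$. Here $\delta^2$ is the determinant of the symmetric part of $\lambda-\eta(x)$, and $\gamma$ measures the antisymmetric part. The compact set $\cT_x$ depends only on the shape near $x$ and on the two characteristic roots of $\lambda-\eta(x)$. The index is the winding number of $(\lambda+\delta+\gamma)/(\lambda+\delta-\gamma)$ along the boundary.

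Like $\Sigma$, the set $\cT_x$ is defined as a spectrum. In Section~\ref{S:shape} we compute it at corners, and we prove lower and upper bounds for the essential spectrum that hold for all shapes and are both attained (Theorem~\ref{T:extremal}). An example shows that the lower bound is special to the plane. The hypothesis that we do not remove is the continuity of $\epsilon_r$ inside the scatterer. For measurable $\epsilon_r$ we obtain only the necessary condition of Lemma~\ref{L:W}.

We use no boundary integral operators. They are replaced by the truncated Beurling transform, whose connection with the double layer operator is classical \cite{KPS,PP}. The magnetic operator is handled by the observation of \cite{CDS} that it acts on $\curl\bE$ as a multiplication. The necessity proofs adapt an idea from the theory of topological insulators: a locally computable index cannot change across an interface without creating spectrum, see \cite{DZ,St}.

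\section{Integral equation formulations for anisotropic media}\label{S:VIE}

Let $\Omega\subset\R^2$ be a non-empty bounded open set with characteristic function $\chi$. Functions on $\Omega$ are extended by zero. Let $\Omega^\circ$ be the largest open set that is contained in $\Omega$ up to a null set, and put $\Gamma=\Ob\setminus\Omega^\circ=\partial\Omega^\circ$. Every neighborhood of a point of $\Gamma$ meets both $\Omega$ and its complement in sets of positive measure. For a Lipschitz domain, $\Gamma=\partial\Omega$.

The transverse electric (TE) problem is
\[
 \curl\bE-ik\mu_rH_3=0,\qquad \vcurl H_3+ik\epsilon_r\bE=\mathbf J,
\]
where $\curl\bE=\partial_1E_2-\partial_2E_1$, $\vcurl u=(\partial_2u,-\partial_1u)^\top$, and $\mathbf J$ is supported away from $\Ob$. The $2\times2$ matrix $\epsilon_r$ and the scalar $\mu_r$ equal $1$ outside $\Omega$. The transverse magnetic problem is obtained by exchanging permittivity and permeability.

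Let $g_k$ be the outgoing fundamental solution of $-\Delta-k^2$, and let $g_0=-\frac1{2\pi}\log|x|$. The derivation in \cite[Section~3]{CDS} applies to matrices without change. The \emph{electric formulation} is
\begin{equation}\label{E:VIE}
 \bE-A_k^\eta\bE-B_k^\nu\bE=\bE^0\quad\text{in }\bH(\curl,\Omega),
\end{equation}
where $\eta=1-\epsilon_r$, $\nu=1-1/\mu_r$ and
\[
 A_k^\eta\bE=-(\nabla\Div+k^2)\,g_k*(\eta\chi\bE),\qquad
 B_k^\nu\bE=\vcurl g_k*(\nu\chi\curl\bE).
\]
The \emph{magnetic formulation}, with $\alpha=1-\epsilon_r^{-1}$ and $\beta=\mu_r-1$, is
\begin{equation}\label{E:VIEH}
 H_3-\curl g_k*(\alpha\chi\vcurl H_3)-k^2g_k*(\beta\chi H_3)=H_3^0\quad\text{in }H^1(\Omega).
\end{equation}

We write $\Sess(X)$ for the set of $\lambda$ such that $\lambda-X$ is not Fredholm, $\cR(\nu)$ for the essential range of $\nu$, and $\equiv$ for equality modulo compact operators. Let $P$ be the Fourier multiplier $\xi\xi^\top/|\xi|^2$, the orthogonal projection onto gradients. The static electric operator is
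\[
 A^\eta:=A_0^\eta=\chi P\eta\quad\text{on }L^2(\Omega)^2.
\]
Its range lies in $Z=\{\bE\in L^2(\Omega)^2\mid\curl\bE=0\text{ in }\Omega\}$.

\begin{lemma}\label{L:reduce}
Let $\eta$ and $\nu$ be bounded and measurable. Then $\lambda-A_k^\eta-B_k^\nu$ is Fredholm in $\bH(\curl,\Omega)$ if and only if $\lambda\notin\cR(\nu)$ and $\lambda-A^\eta$ is Fredholm in $Z$. The two indices are then equal. If $\lambda\ne0$, one can replace $Z$ by $L^2(\Omega)^2$.
\end{lemma}

\begin{proof}
Convolution with $g_k$ and with $g_k-g_0$ maps $L^2(\Omega)$ into $H^2$ and $H^4$, respectively, of a disc containing $\Ob$ \cite[Lemma~4.1]{CDS}. By Rellich's theorem on that disc we may take $k=0$.

The map $\curl:\bH(\curl,\Omega)\to L^2(\Omega)$ has kernel $Z$ and the right inverse $f\mapsto\vcurl g_0*f$. Moreover $\curl(A^\eta+B_0^\nu)\bE=\nu\curl\bE$. Thus our operator is triangular: it acts as $\lambda-A^\eta$ on $Z$ and as $\lambda-\nu$ on the quotient $L^2(\Omega)$. If it is Fredholm, multiplication by $\lambda-\nu$ has a range of finite codimension, hence is invertible. This gives the first two assertions. The last one holds because $\lambda-A^\eta$ acts as $\lambda$ on $L^2(\Omega)^2/Z$.
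\end{proof}

\section{Local spectra of the Beurling transform}\label{S:local}

Put $z=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. The Beurling transform $S$ is the Fourier multiplier $(\xi_1-i\xi_2)/(\xi_1+i\xi_2)$. It is unitary on $L^2(\R^2)$, satisfies $S\bar\partial=\partial$, and commutes with translations and dilations. Its commutators with functions in $C_c(\R^2)$ are compact. We set
\[
 T=\chi S\chi\quad\text{on }L^2(\Omega).
\]

\subsection{Localization}
Let $\gA$ be the $C^*$-algebra of operators on $L^2(\Omega)$ whose commutators with $C_c(\R^2)$ are compact. For $x\in\Ob$, the operators $X\in\gA$ with $\|X\chi_{B(x,r)}\|\to0$ as $r\to0$ form a closed two-sided ideal containing the compact operators. Let $\gA_x$ be the quotient. In $\gA_x$, a continuous function is equal to its value at $x$. The \emph{local spectrum} $\sigma_x(X)$ is the spectrum of $X$ in $\gA_x$. We use the same definitions for matrices over $\gA$ and for unbounded $\Omega$.

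We have $0\notin\sigma_x(X)$ if and only if, for some $c_0>0$,
\begin{equation}\label{E:below}
 \|Xf\|\ge c_0\|f\|\quad\text{and}\quad\|X^*f\|\ge c_0\|f\|
\end{equation}
for all $f$ supported in some neighborhood of $x$. Necessity follows from the definition of the ideal. Conversely, \eqref{E:below} gives $\phi X^*X\phi\ge c_0^2\phi^2$ for a cutoff function $\phi$ at $x$, and likewise for $XX^*$. Summing such inequalities over a partition $\sum\phi_j^2=1$ of $\Ob$, we get the usual local principle (compare \cite[Chapter~1]{BoSi}):
\begin{equation}\label{E:localprinciple}
 \Sess(X)=\bigcup_{x\in\Ob}\sigma_x(X).
\end{equation}

The transposition $X^tf=\overline{X^*\bar f}$ induces a linear anti-automorphism of $\gA$ and of each $\gA_x$. It fixes $T$ and $T^*$, because the symbol of $S$ is even. An element fixed by it is invertible as soon as it is invertible on one side.

For $|\kappa|,|\kappa'|<1$ we define
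\begin{equation}\label{E:U}
\begin{gathered}
 U=(T-\kappa)(1-\kappa'T)^{-1},\qquad U'=(1-\kappa T^*)^{-1}(T^*-\kappa'),\\
 \cT_x(\kappa,\kappa')=\sigma_x(U'U).
\end{gathered}
\end{equation}
These sets will take the place of $\Sigma$. If $x\in\Omega^\circ$, then $T$ is unitary in $\gA_x$, so $U'=U^{-1}$ in $\gA_x$ and $\cT_x=\{1\}$.

\subsection{Winding numbers}
Let $M$ be an operator on $L^2(\R^2)^n$ that is a finite sum of products of $S$, $S^*$ and bounded measurable matrix functions. Call $y$ \emph{regular} if it is a Lebesgue point of all these functions. Replacing them by their values at $y$, and $S,S^*$ by $w,w^{-1}$, we obtain a matrix function $M_y(w)$ on the circle $|w|=1$.

\begin{proposition}\label{P:wind}
Assume that $M$ satisfies \eqref{E:below} for all $f$ supported in an open disc $O$. Then for regular $y\in O$ the function $\det M_y$ has no zero on the circle, and its winding number does not depend on $y$.
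\end{proposition}

\begin{proof}
\emph{Step 1: an index for each small disc.}
We may assume $c_0=1$. Put $R=\max(M^*M,1)^{-1}M^*$ and $\rho(s)=\max(1-s,0)$, so that $1-RM=\rho(M^*M)$ and $1-MR=\rho(MM^*)$. For real $\phi\in C_c(O)$, the classes of $\phi$ and $M^*M$ in the Calkin algebra commute and satisfy $\phi^2(M^*M-1)\ge0$. Hence $\phi\rho(M^*M)\equiv0$, and the same holds for $MM^*$. Thus, for all $\phi\in C_c(O)$,
\begin{equation}\label{E:rel}
 [\phi,M]\equiv[\phi,R]\equiv0,\qquad\phi RM\equiv\phi MR\equiv\phi.
\end{equation}

Fix a Bott projection $e$. By this we mean a smooth function on $\R^2$, with values in the orthogonal projections of rank one in $\C^2$, that equals a constant $e_0$ outside the unit disc and whose range is a line bundle of degree one over the Riemann sphere. For an operator $X$ and a projection-valued function $e'$, write $X_{e'}=e'X+1-e'$, acting on $L^2(\R^2)^n\otimes\C^2$.

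If $\overline{B(y,r)}\subset O$, put $e'=e((\cdot-y)/r)$ and
\[
 F=1+(M_{e'}-M_{e_0})R_{e_0},\qquad F'=1+M_{e_0}(R_{e'}-R_{e_0}).
\]
Apply \eqref{E:rel} to the entries of $e'-e_0$. It shows that $M_{e_0}$ and $R_{e_0}$ cancel, modulo compact operators, in any product with a factor $e'-e_0$. Expanding, we find
\begin{align*}
 FF'-1&\equiv M_{e'}R_{e'}-M_{e_0}R_{e_0}\equiv(e'-e_0)(MR-1)\equiv0,\\
 F'F-1&\equiv M_{e_0}(R_{e'}M_{e'}-R_{e_0}M_{e_0})R_{e_0}\equiv0.
\end{align*}
So $F$ is Fredholm. It is norm continuous in $(y,r)$, and therefore its index $\iota$ is independent of $(y,r)$.

\emph{Step 2: rescaling at a regular point.}
Let $y\in O$ be regular and let $r_j\to0$. Let $M_j,R_j,F_j$ be the conjugates of $M$, $R$ and $F$ (with $r=r_j$) by the unitary change of variables $x=y+r_jx'$. The rescaled coefficients are bounded and converge locally in measure. Hence $M_j\to M_\infty=M_y(S)$ strongly, together with the adjoints. In the limit, \eqref{E:below} holds for all $f$. Thus $M_\infty$ is invertible, $\det M_y$ has no zero, and $R_j\to M_\infty^{-1}$ in the same sense.

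Let $\mathfrak B$ be the $C^*$-algebra of operator sequences that converge strongly together with their adjoints. Let $\mathfrak K$ be the ideal of norm convergent sequences of compact operators. If $\phi$ is continuous and supported in the closed unit disc, then \eqref{E:rel} holds for $(M_j)$ and $(R_j)$ modulo $\mathfrak K$. For the commutators, this is because $\phi$ commutes with the coefficients and $[\phi,S]$ is a fixed compact operator. For the other relations, take $\psi\in C_c(O)$ equal to $1$ near $y$. For large $j$,
\[
 \|\phi(1-R_jM_j)\|=\|\phi((\cdot-y)/r_j)\,\psi(1-RM)\|,
\]
which tends to $0$ since $\psi(1-RM)$ is compact. The same applies to $1-M_jR_j$.

By the computation of Step~1, $(F_j)$ is invertible modulo $\mathfrak K$. The sequences that converge in trace norm form an ideal of $\mathfrak B$ that is dense in $\mathfrak K$. By a Neumann series, $(F_j)$ has an inverse $(G_j)$ modulo this smaller ideal as well. We can therefore pass to the limit in
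\[
 \ind F_j=\tr(1-G_jF_j)-\tr(1-F_jG_j).
\]
The strong limit of $F_j$ is $(M_\infty)_e\,(M_\infty)_{e_0}^{-1}$, so $\iota=\ind\,(M_y(S))_e$.

\emph{Step 3: constant coefficients.}
The loop $M_y$ is homotopic in $GL_n(\C)$ to $\operatorname{diag}(w^l,1,\dots,1)$, where $l$ is the winding number of $\det M_y$. On continuous functions of $S$, the map $X\mapsto X_e$ is multiplicative modulo compact operators. Hence $\iota=l\,\ind S_e$.

Consider $e\bar\partial$ and $e\partial$ as operators from the $H^1$ sections of the line bundle over the sphere to $eL^2(\R^2)^2$. The first is a Cauchy--Riemann operator on a bundle of degree $1$. The second is the complex conjugate of such an operator on a bundle of degree $-1$. By the Riemann--Roch theorem (index $=$ degree $+\,1$), their indices are $2$ and $0$. Since $(eSe)(e\bar\partial)\equiv e\partial$, we get $\ind S_e=-2$. So $l=-\iota/2$ for every regular $y\in O$.
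\end{proof}

\begin{corollary}\label{C:zero}
For $x\in\Gamma$ and $|\kappa|,|\kappa'|<1$ we have $0\in\cT_x(\kappa,\kappa')$.
\end{corollary}

\begin{proof}
Otherwise $T-\kappa$ is left invertible in $\gA_x$, hence invertible. Then $M=\chi(S-\kappa)\chi+1-\chi$ satisfies \eqref{E:below} on a disc around $x$. Its winding number is $1$ almost everywhere in $\Omega$ and $0$ almost everywhere outside. This contradicts Proposition~\ref{P:wind}.
\end{proof}

\section{Analysis of the VIE}\label{S:spec}

\subsection{The electric operator}
We use the unitary change of basis $V\bE=\frac1{\sqrt2}(E_1-iE_2,E_1+iE_2)^\top$. It gives $VA^\eta V^*=N(T)h$ with
\begin{equation}\label{E:Nh}
 N(T)=\frac12\begin{pmatrix}1&T\\T^*&1\end{pmatrix},\qquad
 h=V\eta V^*=\begin{pmatrix}a+\gamma&b\\c&a-\gamma\end{pmatrix},
\end{equation}
where
\begin{alignat*}{2}
 a&=\tfrac12(\eta_{11}+\eta_{22}),&\qquad b&=\tfrac12(\eta_{11}-\eta_{22})-\tfrac i2(\eta_{12}+\eta_{21}),\\
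 \gamma&=\tfrac i2(\eta_{12}-\eta_{21}),&\qquad c&=\tfrac12(\eta_{11}-\eta_{22})+\tfrac i2(\eta_{12}+\eta_{21}).
\end{alignat*}
The convex hull of the numbers $\xi^\top\eta\xi$, for real unit vectors $\xi$, is the filled and possibly degenerate ellipse
\begin{equation}\label{E:W}
 W(\eta)=\{a+\tfrac12(cw+b\bar w)\mid|w|\le1\}.
\end{equation}
Ellipticity of the symbol excludes only the boundary of this set. The Fredholm property excludes all of it.

\begin{lemma}\label{L:W}
Let $\eta$ be bounded and measurable. Then $\{0\}\cup W(\eta(y))\subset\Sess(A^\eta)$ in $L^2(\Omega)^2$ for every Lebesgue point $y\in\Omega$ of $\eta$. If $\eta$ is continuous on $\Ob$, this holds for all $y\in\Ob$.
\end{lemma}

\begin{proof}
We have $0\in\Sess(A^\eta)$ because $Z$ has infinite codimension. Let $\lambda\notin\Sess(A^\eta)$. The operator $M=\lambda-\chi P\eta\chi$ on $L^2(\R^2)^2$ is the direct sum of $\lambda-A^\eta$ and $\lambda$, so it satisfies \eqref{E:below} near every point. By Proposition~\ref{P:wind} and connectedness of the plane, $\det M_y$ has no zero and has the same winding number at all regular points. This number is $0$, as one sees outside $\Ob$. For $y\in\Omega$ we have $\det M_y(w)=\lambda(\lambda-a-\frac12(cw+b\bar w))$, and so $\lambda\notin W(\eta(y))$. The last assertion follows because $\Sess(A^\eta)$ is closed.
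\end{proof}

Now let $\eta$ be a constant matrix and $\lambda\notin W(\eta)$. Put $m=\lambda-a\ne0$. By the argument principle, each of the equations
\begin{equation}\label{E:kappa}
 c\kappa^2-2m\kappa+b=0,\qquad b\kappa'^2-2m\kappa'+c=0
\end{equation}
has exactly one root in the open unit disc and none on the circle. From now on $\kappa,\kappa'$ denote these roots. They depend continuously on $(\lambda,\eta)$.

Eliminating $m$ gives $(b\kappa'-c\kappa)(1-\kappa\kappa')=0$. We can therefore put $\delta=m-c\kappa=m-b\kappa'$, and then
\begin{equation}\label{E:bc}
 b=\kappa(m+\delta),\qquad c=\kappa'(m+\delta),\qquad m-\delta=\kappa\kappa'(m+\delta).
\end{equation}
In particular $m+\delta\ne0$, and $\delta$ is characterized by
\begin{equation}\label{E:delta}
 \delta^2=m^2-bc=\det\big(\lambda-\tfrac12(\eta+\eta^\top)\big),\qquad\operatorname{Re}(\delta/m)>0.
\end{equation}
Define
\[
 p_\pm=\tfrac12(\lambda+\delta\pm\gamma),\qquad q_\pm=\tfrac12(\lambda-\delta\pm\gamma),\qquad
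 K=\begin{pmatrix}1&\kappa\\\kappa'&1\end{pmatrix}.
\]
Then $p_\pm+q_\mp=\lambda$ and $p_+p_--q_+q_-=\lambda\delta$. From \eqref{E:bc} we get
\[
 hK=2\begin{pmatrix}q_+&\kappa p_+\\\kappa'p_-&q_-\end{pmatrix}.
\]
This yields the factorization on which the analysis rests:
\begin{equation}\label{E:factor}
\begin{aligned}
 (\lambda-N(T)h)K&=\begin{pmatrix}p_-(1-\kappa'T)&-q_-(T-\kappa)\\-q_+(T^*-\kappa')&p_+(1-\kappa T^*)\end{pmatrix}\\
 &=\begin{pmatrix}1-\kappa'T&0\\0&1-\kappa T^*\end{pmatrix}\cM,
\end{aligned}
\end{equation}
where
\[
 \cM=\begin{pmatrix}p_-&-q_-U\\-q_+U'&p_+\end{pmatrix}.
\]

\begin{lemma}\label{L:schur}
Let $p_\pm,q_\pm$ be any complex numbers and $|\kappa|,|\kappa'|<1$. Over $\gA$, and over each $\gA_x$, the matrix $\cM$ is invertible if and only if $Q=p_+p_--q_+q_-U'U$ is invertible.
\end{lemma}

\begin{proof}
If $p_-\ne0$, then $Q/p_-$ is a Schur complement of $\cM$. If $p_-=0$, either hypothesis makes $q_-U$ invertible on one side. Since $U^t=U$, it is invertible. Both hypotheses are then equivalent to the invertibility of $q_+U'$.
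\end{proof}

For continuous $\eta$ we have $A^\eta=A^{\eta(x)}$ over $\gA_x$. Combining \eqref{E:localprinciple} and \eqref{E:factor} with the two lemmas, we obtain the following criterion.

\begin{proposition}\label{P:A}
Let $\eta\in C(\Ob)^{2\times2}$ and $\lambda\ne0$. Then $\lambda-A^\eta$ is Fredholm in $L^2(\Omega)^2$ if and only if $\lambda\notin W(\eta(x))$ for all $x\in\Ob$ and
\begin{equation}\label{E:crit}
 p_+(x)p_-(x)\ne t\,q_+(x)q_-(x)\quad\text{for all }x\in\Gamma,\ t\in\cT_x(\kappa(x),\kappa'(x)).
\end{equation}
\end{proposition}

The points of $\Omega^\circ$ do not appear in \eqref{E:crit}, because there $\cT_x=\{1\}$ and $\lambda\delta\ne0$. By Corollary~\ref{C:zero}, condition \eqref{E:crit} implies $p_+p_-\ne0$ on $\Gamma$.

\subsection{The index}
For $p\in C(\Ob)$ without zeros on $\Gamma$, let $\deg p$ be the Brouwer degree of $p$ on $\Omega^\circ$ with respect to $0$. On a Lipschitz domain, this is the winding number of $p$ along the positively oriented boundary.

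\begin{proposition}\label{P:index}
If the conditions of Proposition~\ref{P:A} hold, then $\ind(\lambda-A^\eta)=\deg p_+-\deg p_-$.
\end{proposition}

\begin{proof}
Define $U,U',\cM,Q$ as before, now with variable coefficients. Then \eqref{E:factor} holds modulo compact operators, so it suffices to compute $\ind\cM$. We do this for arbitrary continuous $p_\pm,q_\pm,\kappa,\kappa'$ such that $|\kappa|,|\kappa'|<1$ on $\Ob$ and $\cM$ is Fredholm.

By Lemma~\ref{L:schur} and \eqref{E:localprinciple}, $Q$ is Fredholm. The zeros of $p_+p_-$ therefore form a compact subset of $\Omega^\circ$ on which $q:=q_-$ does not vanish. Choose $0\le\phi\in C_c(\Omega^\circ)$ positive on these zeros, and put
\[
 L(p)=\begin{pmatrix}\bar p&\psi qU\\-\phi\bar qU'&p\end{pmatrix}\qquad\text{with }\psi=1.
\]
An operator of this form, with continuous $\psi\ge0$, is Fredholm whenever $|p|^2+\phi\psi|q|^2>0$ on $\Ob$. Indeed, it is triangular over $\gA_x$ for $x\in\Gamma$, and its entries commute in $\gA_x$ for $x\in\Omega^\circ$. Since $\phi UU'\equiv\phi$,
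\[
 \cM L(p_-)\equiv\begin{pmatrix}|p_-|^2+\phi|q|^2&0\\ *&Q\end{pmatrix},
\]
and so $\ind\cM+\ind L(p_-)=\ind Q$.

Exchanging $p_+$ and $p_-$ leaves $Q$ unchanged. Modulo compact operators, it turns $\cM$ into $\cM^t$ with the two components exchanged, which has index $-\ind\cM$. Hence
\begin{equation}\label{E:2ind}
 2\ind\cM=\ind L(p_+)-\ind L(p_-).
\end{equation}

We now deform $L(p)$ through Fredholm operators of the same form. First move $\kappa,\kappa'$ to $0$, and $p$ to a nearby smooth function with finitely many nondegenerate zeros. Next move $\phi$ and $\psi$ to a sum of bump functions, supported in small disjoint discs around these zeros. Modulo compact operators, the result is the direct sum of an invertible multiplication operator and one operator on each disc. On the disc with center $z_0$, deform $q$ to $1$, and deform $p$ to $z-z_0$ or to its conjugate, according to the sign of the zero. Up to translation and scaling, only two model operators remain. They are transposes of each other, up to compact terms and exchange of components. It follows that $\ind L(p)=j\deg p$ with a universal integer $j$.

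To find $j$, let $\Omega$ be the unit disc, $\kappa=\kappa'=0$, $p_-=z$, $p_+=1$ and $q_\pm=2$. Let $\mathcal O$ be the space of holomorphic functions in $L^2(\Omega)$. Then
\[
 L^2(\Omega)=\mathcal O\oplus\partial H^1_0(\Omega)=\overline{\mathcal O}\oplus\bar\partial H^1_0(\Omega).
\]
The operator $T$ maps $\bar\partial H^1_0$ isometrically onto $\partial H^1_0$. It vanishes on $\overline{\mathcal O}$, as one sees by applying $S\bar\partial=\partial$ to the function equal to $\bar z^n$ in $\Omega$ and to $z^{-n}$ outside. In particular, the projection $1-TT^*$ onto $\mathcal O$ belongs to $\gA$. Modulo compact operators, $\cM$ is thus the direct sum of multiplication by $z$ on $\mathcal O$, the identity on $\overline{\mathcal O}$, and an invertible operator, namely twice a unitary plus a contraction. So $\ind\cM=-1$, and \eqref{E:2ind} gives $j=2$.
\end{proof}

\subsection{The electromagnetic operator}
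Let $Z_0\subset Z$ be the space of restrictions to $\Omega$ of gradients of functions in $H^1(\R^2)$. This is the range of $\chi P$. It has finite codimension in $Z$ if $\Omega$ is Lipschitz. We can now state the main result.

\begin{theorem}\label{T:main}
Let $\Omega\subset\R^2$ be any non-empty bounded open set, let $\eta\in C(\Ob)^{2\times2}$ and $\nu\in L^\infty(\Omega)$. A number $\lambda\ne0$ lies outside the essential spectrum of $A_k^\eta+B_k^\nu$ in $\bH(\curl,\Omega)$ if and only if
\begin{itemize}
\item[(a)] $\lambda\notin\cR(\nu)$;
\item[(b)] $\lambda\notin W(\eta(x))$ for all $x\in\Ob$;
\item[(c)] for all $x\in\Gamma$ and $t\in\cT_x(\kappa,\kappa')$,
\[
 (\lambda+\delta)^2-\gamma^2\ne t\,\big((\lambda-\delta)^2-\gamma^2\big),
\]
where $\gamma,\kappa,\kappa',\delta$ are obtained from $\eta(x)$ by \eqref{E:Nh}, \eqref{E:kappa} and \eqref{E:delta}.
\end{itemize}
For $\lambda=0$ the same is true with \textup{(c)} replaced by
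\begin{itemize}
\item[(c$_0$)] $\det\eta\ne0$ on $\Gamma$, and $Z_0$ has finite codimension in $Z$.
\end{itemize}
For every $\lambda$ outside the essential spectrum,
\[
 \ind(\lambda-A_k^\eta-B_k^\nu)=\deg(\lambda+\delta+\gamma)-\deg(\lambda+\delta-\gamma).
\]
\end{theorem}

\begin{proof}
For $\lambda\ne0$, combine Lemma~\ref{L:reduce} with Propositions~\ref{P:A} and~\ref{P:index}. For $\lambda=0$ we must show that $A^\eta$ is Fredholm in $Z$ if and only if (b) and (c$_0$) hold. The index formula then follows by continuity, because $\delta^2-\gamma^2=\det\eta$ at $\lambda=0$.

Assume that $A^\eta$ is Fredholm in $Z$. Its range lies in $Z_0$, so $Z_0$ has finite codimension. For small $s\ne0$, let $\eta_\pm$ be obtained from $\eta$ by replacing $a$ by $a+s$ and $\gamma$ by $\gamma\mp s$. Then $s-A^{\eta_\pm}$ is Fredholm in $Z$, hence in $L^2(\Omega)^2$, and Proposition~\ref{P:A} applies to it. Since $W(\eta_\pm)=W(\eta)+s$, we get (b). The number $2p_\pm$ for the pair $(s,\eta_\pm)$ equals $\delta\pm\gamma$ for the pair $(0,\eta)$. It does not vanish on $\Gamma$, so $\det\eta\ne0$ there.

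Conversely, assume (b) and (c$_0$). Then $Z_0$ is closed, being an operator range of finite codimension in $Z$. Hence $A^1=(\chi P)(\chi P)^*$ is invertible on $Z_0$ and zero on $Z_0^\perp$. The orthogonal projection $\Pi$ onto $Z_0$ is thus a continuous function of $A^1$, and a matrix over $\gA$. Since $A^\eta=A^1\Pi\eta$, it suffices to show that $\Pi\eta(x)\Pi+1-\Pi$ is invertible over $\gA_x$ for each $x\in\Ob$.

For $x\in\Omega^\circ$, this operator agrees locally with the multiplier $P\eta(x)P+1-P$, which is invertible by (b). For $x\in\Gamma$, the matrix $\eta(x)$ is invertible. Its compression to $Z_0$ is therefore invertible if and only if the compression of $\eta(x)^{-1}$ to $Z_0^\perp$ is. A unit vector $\bF\in Z_0^\perp$ satisfies $P\bF=0$, so its Fourier transform is at each point a multiple of a real unit vector. Consequently
\[
 \langle\eta(x)^{-1}\bF,\bF\rangle\in W(\eta(x)^{-1})=W(\eta(x))/\det\eta(x).
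\]
This compact set does not contain $0$, and the compression is invertible.
\end{proof}

\begin{corollary}\label{C:VIE}
Let $\epsilon_r\in C(\Ob)^{2\times2}$ and $\mu_r,1/\mu_r\in L^\infty(\Omega)$. The VIE \eqref{E:VIE} is Fredholm if and only if $0\notin W(\epsilon_r(x))$ on $\Ob$ and \textup{(c)} holds with $\lambda=1$. The index is then zero if $\epsilon_r$ is constant, or symmetric on $\Gamma$.
\end{corollary}

For scalar $\eta$ we have $\gamma=\kappa=\kappa'=0$ and $\delta=\lambda-\eta$, so (c) reads $(2\lambda-\eta)^2\ne t\eta^2$. This gives the localized form of \eqref{E:old}.

\begin{corollary}\label{C:iso}
Let $\eta\in C(\Ob)$ be scalar and $\nu\in L^\infty(\Omega)$, and put $\Sigma_x=\{\frac12(1\pm\sqrt t)\mid t\in\sigma_x(T^*T)\}$. Then, outside $0$,
\[
 \Sess(A_k^\eta+B_k^\nu)=\eta(\Ob)\cup\bigcup_{x\in\Gamma}\eta(x)\Sigma_x\cup\cR(\nu).
\]
\end{corollary}

For a Lipschitz domain, comparison with \cite[Theorem~4.4]{CDS} shows that $\Sigma$ is the union of the sets $\Sigma_x\setminus\{0,1\}$. The symmetry of $\Sigma$ about $\frac12$, proved in \cite[Theorem~5.1]{CDS}, thus holds at each boundary point separately.

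\subsection{The magnetic formulation}
\begin{corollary}\label{C:H}
In the situation of Corollary~\ref{C:VIE}, let $\det\epsilon_r\ne0$ on $\Ob$. Then \eqref{E:VIEH} is Fredholm under exactly the same conditions as \eqref{E:VIE}, and has the same index.
\end{corollary}

\begin{proof}
As in Lemma~\ref{L:reduce}, we may take $k=0$. The operator is then $1-XY$, with $Y=\vcurl:H^1(\Omega)\to L^2(\Omega)^2$ and $X\bF=\curl g_0*(\alpha\bF)$. It has the same Fredholm properties and index as $1-YX=1-\chi(1-P)\alpha$. Rotating the fields by a right angle exchanges $P$ and $1-P$, and turns this into the electric operator for the permittivity $\epsilon_r^\top/d$, where $d=\det\epsilon_r$.

The set $W(\epsilon_r)$ is divided by $d$ under this substitution. If it does not contain $0$, then $d=\delta^2-\gamma^2$, the roots $\kappa,\kappa'$ are unchanged, and $(\delta,\gamma)$ becomes $(\delta/d,-\gamma/d)$. Both sides of (c) are thereby divided by $d$. The functions $p_\pm$ are divided by $\delta\pm\gamma$, which have no zeros in $\Ob$.
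\end{proof}

\section{Dependence of the spectrum on the shape}\label{S:shape}

\subsection{Polygons}
We call $x$ a \emph{corner} if, near $x$, the set $\Omega$ is the image of a sector $\{re^{i\theta}\mid\theta_1<\theta<\theta_2\}$ under a $C^\infty$ diffeomorphism $\Phi$ with $\Phi(0)=x$ and $D\Phi(0)=1$. The opening $\omega=\theta_2-\theta_1$ lies in $(0,2\pi)$. Smooth boundary points are the case $\omega=\pi$. We introduce the exterior angle $\omega_0=2\pi-\omega$ and the complex angles
\[
 \omega_1=\int_{\theta_1}^{\theta_2}\frac{1-\kappa e^{2i\theta}}{1+\kappa e^{2i\theta}}\,d\theta,\qquad
 \omega_2=\int_{\theta_1}^{\theta_2}\frac{1-\kappa'e^{-2i\theta}}{1+\kappa'e^{-2i\theta}}\,d\theta.
\]
Their real parts are positive.

\begin{proposition}\label{P:corner}
At a corner, $\cT_x(\kappa,\kappa')=\{0,1\}\cup\{t(\tau)\mid\tau\ge0\}$, where
\[
 t(\tau)=\frac{\sinh\frac\tau2(\omega_0-\omega_1)\,\sinh\frac\tau2(\omega_0-\omega_2)}{\sinh\frac\tau2(\omega_0+\omega_1)\,\sinh\frac\tau2(\omega_0+\omega_2)}
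\]
and $t(0)$ is defined by continuity. At a smooth boundary point, $\cT_x=\{0,1\}$.
\end{proposition}

\begin{proof}
The change of variables $\Phi$ turns $S$ locally into a pseudodifferential operator with the same principal symbol at $0$. We may therefore take $\Omega$ to be the sector. Then $G=U'U$ commutes with dilations, and \eqref{E:below} shows that $\sigma_0(G)$ is the whole spectrum of $G$.

The Mellin transformation decomposes $L^2(\R^2)$ into the fibres $\{r^{i\tau-1}g(\theta)\}$, $\tau\in\R$. Fix $\tau\ne0$. In this fibre, $S$ is given by $S\bar\partial F=\partial F$ for $F=r^{i\tau}g(\theta)$ with periodic $g\in H^1$. If $\partial F=0$ in $\Omega$, then $F$ is a multiple of $\bar z^{i\tau}$ there. So $1-T^*T=\chi S^*(1-\chi)S\chi$ has its range in the span of $\chi\bar z^{i\tau-1}$. Also
\begin{equation}\label{E:defect}
 1-G=(1-\kappa\kappa')(1-\kappa T^*)^{-1}(1-T^*T)(1-\kappa'T)^{-1}.
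\end{equation}

Let $F=(\bar z+\kappa z)^{i\tau}$ and $F'=(z+\kappa'\bar z)^{i\tau}$ in $\Omega$. Extend them continuously across both edges by $d_1z^{i\tau}+d_2\bar z^{i\tau}$ and $d_1'z^{i\tau}+d_2'\bar z^{i\tau}$. Put $f=\chi\bar\partial F$, $f'=\chi\partial F'$, and
\[
 u=\chi S^*(1-\chi)\partial z^{i\tau},\qquad v=\chi S(1-\chi)\bar\partial\bar z^{i\tau}.
\]
Apply $S\bar\partial=\partial$ and $S^*\partial=\bar\partial$ to $F$ and $F'$, and restrict to $\Omega$. This gives
\begin{alignat*}{2}
 (T-\kappa)f&=-d_2v,&\qquad(1-\kappa T^*)f&=d_1u,\\
 (1-\kappa'T)f'&=d_2'v,&\qquad(T^*-\kappa')f'&=-d_1'u.
\end{alignat*}
Since $f,f'\ne0$, we have $d_1,d_2'\ne0$. It follows that $Uf=-(d_2/d_2')f'$ and $U'f'=-(d_1'/d_1)f$. Thus $f$ is an eigenvector of $G$ with eigenvalue $d_2d_1'/(d_1d_2')$.

From the first edge to the second, $F$ and $F'$ are multiplied by $e^{\tau\omega_1}$ and $e^{-\tau\omega_2}$. Through the exterior, $z^{i\tau}$ and $\bar z^{i\tau}$ are multiplied by $e^{\tau\omega_0}$ and $e^{-\tau\omega_0}$. Continuity on the edges therefore gives
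\[
 \frac{d_2d_1'}{d_1d_2'}=\frac{e^{\tau\omega_0}-e^{\tau\omega_1}}{e^{\tau\omega_1}-e^{-\tau\omega_0}}\cdot\frac{e^{-\tau\omega_2}-e^{-\tau\omega_0}}{e^{\tau\omega_0}-e^{-\tau\omega_2}}=t(\tau).
\]
The function $u$ is a non-zero multiple of $\chi\bar z^{i\tau-1}$. By \eqref{E:defect}, the range of $1-G$ lies in the span of $f$. Hence $(G-t(\tau))(G-1)=0$ in the fibre, and both $t(\tau)$ and $1$ are eigenvalues. The fibre operators are uniformly bounded, so the spectrum of $G$ is the closure of the set of these eigenvalues. Finally, $t$ is even and tends to $0$ at infinity. If $\omega=\pi$, then $\omega_0=\omega_1=\omega_2=\pi$ and $t=0$.
\end{proof}

Theorem~\ref{T:main} is thus explicit for curvilinear polygons. For $\kappa=\kappa'=0$ one recovers the known interval with endpoints $\frac\omega{2\pi}$ and $1-\frac\omega{2\pi}$. For smooth domains, (b) and (c) become proper ellipticity and the Shapiro--Lopatinskii condition $\lambda+\delta\ne\pm\gamma$.

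Every integer occurs as an index. On the unit disc, take $\mu_r=1$ and
\[
 \epsilon_r=\begin{pmatrix}\delta&i\gamma\\-i\gamma&\delta\end{pmatrix},\qquad\delta=z^n+2,\quad\gamma=z^n-3\qquad(n\ge0).
\]
At $\lambda=1$ we have $p_+=z^n$ and $p_-=3$, so \eqref{E:VIE} is Fredholm of index $n$. The transposed tensor gives $-n$.

\subsection{Extremal shapes}
For a constant matrix $\eta$, let
\[
 \Lambda(\eta)=\{\lambda\notin W(\eta)\mid\lambda+\delta=\pm\gamma\}.
\]
This set has at most two points: squaring gives $2\lambda(a\mp\gamma)=\det\eta$, and $a=\pm\gamma$ is excluded by $m+\delta\ne0$. Let further
\[
 \cE(\eta)=\{\lambda\mid\det(\lambda-N(w)h)=0\text{ for some }|w|\le1\},
\]
where $N(w)$ is given by \eqref{E:Nh} with $T,T^*$ replaced by $w,\bar w$.

The matrices $V^*N(w)V$ are the real symmetric nonnegative matrices of trace one. These are the depolarization tensors of ellipses, segments being included as limits. Indeed, for $|w|<1$ let $E$ be the ellipse whose exterior is $\{z=\zeta-\bar w/\zeta\mid|\zeta|>1\}$. The function equal to $\bar z+wz$ in $E$ and to $(1-|w|^2)/\zeta$ outside is continuous, and it shows that
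\begin{equation}\label{E:ellipse}
 S\chi_E=w\quad\text{on }E.
\end{equation}
So $\cE(\eta)$ is the set of dipole resonances of all ellipses, degenerate or not.

\begin{theorem}\label{T:extremal}
For every $\eta\in\C^{2\times2}$ and every non-empty bounded open set $\Omega\subset\R^2$, the operator $A^\eta$ on $L^2(\Omega)^2$ satisfies
\[
 \{0\}\cup W(\eta)\cup\Lambda(\eta)\subset\Sess(A^\eta)\subset\sigma(A^\eta)\subset\cE(\eta).
\]
The first inclusion is an equality for smooth domains. There is a bounded connected open set for which the other two are equalities for all $\eta$. In particular, for constant $\epsilon_r$ and $\mu_r\ne0$, the VIE \eqref{E:VIE} is Fredholm for every $\Omega$ if and only if $1\notin\cE(1-\epsilon_r)$.
\end{theorem}

\begin{proof}
The assertions about the first inclusion follow from Lemma~\ref{L:W}, Corollary~\ref{C:zero} and Propositions~\ref{P:A} and~\ref{P:corner}.

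For the upper bound we use the Davis--Wielandt shell of $T$ \cite{Da}, the set of pairs $(\langle Tf,f\rangle,\|Tf\|^2)$ with $\|f\|=1$. It lies in the compact convex set $\mathcal D=\{(w,s)\in\C\times\R\mid|w|^2\le s\le1\}$. Let $\lambda\notin\cE(\eta)$ and
\[
 \ell(w,s)=\lambda^2-\lambda\big(a+\tfrac12(cw+b\bar w)\big)+\tfrac14(1-s)\det\eta.
\]
Then $\ell(w,|w|^2)=\det(\lambda-N(w)h)\ne0$ for $|w|\le1$.

We claim that $\ell$ has no zero in $\mathcal D$. Since $\ell$ is an affine map from $\R^3$ to $\R^2$, such a zero would lie on a line of zeros. Follow this line in a direction in which $s$ does not increase. It leaves $\mathcal D$ at a point with $s=|w|^2$, which is impossible.

Taking $s=1$, we see that $\lambda\notin W(\eta)$, so \eqref{E:factor} is available. Take determinants in \eqref{E:factor} with $T$ replaced by a number $w$, and compare the coefficients of $1,w,\bar w,|w|^2$. This shows that the operator
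\begin{align*}
 \widetilde Q&=(1-\kappa T^*)\,Q\,(1-\kappa'T)\\
 &=p_+p_-(1-\kappa T^*)(1-\kappa'T)-q_+q_-(T^*-\kappa')(T-\kappa)
\end{align*}
satisfies
\[
 \langle\widetilde Qf,f\rangle=(1-\kappa\kappa')\,\ell(\langle Tf,f\rangle,\|Tf\|^2)\qquad(\|f\|=1).
\]
These numbers are bounded away from $0$. Hence $\widetilde Q$ and $Q$ are invertible, and so is $\lambda-A^\eta$ by Lemma~\ref{L:schur}.

It remains to construct the extremal set. Let $(w_n)$ be dense in the open unit disc, and let $D_n$ be the disjoint discs $|z-2^{-n}|<2^{-n-2}$, $n\ge1$. Choose an ellipse $E_n\subset D_n$, with center $2^{-n}$, that satisfies \eqref{E:ellipse} with $w=w_n$. Put $f_n=\chi_{E_n}/|E_n|^{1/2}$. By shrinking $E_n$ we can make the norm of $Sf_n$ outside $D_n$ less than $1/n$. Let $O$ be a bounded connected open neighborhood of the segment $(0,\frac12]$, so thin that the norm of $Sf_n$ on $O\cap D_n$ is less than $1/n$ for each $n$.

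Take $\Omega=O\cup\bigcup E_n$. Since $S^*f_n=\overline{Sf_n}$,
\[
 \|(T-w_n)f_n\|=\|(T^*-\bar w_n)f_n\|\le2/n.
\]
Suppose $N(w)hv=\lambda v$ with $|v|=1$ and $|w|\le1$. Along a subsequence with $w_n\to w$, the orthonormal vectors $f_nv$ satisfy $(\lambda-N(T)h)f_nv\to0$. So $\lambda\in\Sess(A^\eta)$. The last assertion now follows from Lemma~\ref{L:reduce}.
\end{proof}

The set $\cE(\eta)$ can be strictly smaller than the bound given by coercivity, which is the convex hull of $0$ and the numerical range of $\eta$. For $a=b=c=0$ and $\gamma=1$, the two sets are $[-\frac12,\frac12]$ and $[-1,1]$.

\subsection{Three dimensions}
By Theorem~\ref{T:extremal}, the planar VIE with $\epsilon_r=-1$ is never Fredholm. In $\R^3$ the operators are given by the formulas of Section~\ref{S:VIE}, with the three-dimensional curl and fundamental solution. For smooth bodies, each of $\epsilon_r=-1$ and $\mu_r=-1$ destroys the Fredholm property \cite{CDS12}. For rough bodies this is no longer true.

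\begin{proposition}\label{P:3D}
There is a non-empty bounded open set $\Omega\subset\R^3$ for which the VIE with $\epsilon_r=\mu_r=-1$ is Fredholm of index zero in $\bH(\curl,\Omega)$.
\end{proposition}

\begin{proof}
For a ball $B$, let $2B$ be the concentric ball of twice the radius. We need two facts.

First, if $v\in H^1(2B)$ is harmonic in $B$, then
\begin{equation}\label{E:shell}
 \int_B|\nabla v|^2\le\int_{2B\setminus B}|\nabla v|^2.
\end{equation}
To see this, take the unit ball and a normalized spherical harmonic of degree $n$ as trace. The left side is $n$. The minimum of the right side is $n(n+1)(1-s)/(n+(n+1)s)$ with $s=2^{-2n-1}$. This is at least $n$, because $2(n+1)s\le1$.

Second, there is $c_0\in(0,1)$ with the following property. Every ball $B$ contains a locally finite family of balls $B'$, its \emph{children}, such that the $2B'\subset B$ are disjoint and
\begin{equation}\label{E:children}
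 \sum_{B'}\int_{B'}|f|^2\ge c_0\int_B|f|^2\quad\text{for all harmonic }f\in L^2(B).
\end{equation}
Let $d$ be the distance to $\partial B$. Take a Whitney decomposition of $B$ into cubes of diameter at most $\varepsilon d$, and let the $2B'$ be their inscribed balls. Poincar\'e's inequality on the cubes gives
\[
 \int_B|f|^2\le C\sum_{B'}\int_{B'}|f|^2+C\varepsilon^2\int_Bd^2|\nabla f|^2.
\]
By Caccioppoli's inequality the last integral is at most $4\int_B|f|^2$. A small $\varepsilon$ gives \eqref{E:children}.

Let $G_0$ be the unit ball, and let $G_{n+1}$ be the union of the children of the balls in $G_n$. Then $|G_n|\le8^{-n}|G_0|$. Put
\[
 \Omega=\bigcup_{n\text{ even}}G_n\setminus\overline{G_{n+1}}.
\]
Let $H_{-1}=\dot H^1(\R^3)$, with the Dirichlet norm, and let $H_n$ be the subspace of functions vanishing almost everywhere outside $G_n$. Then $H_{-1}=X_+\oplus X_-$, where $X_+$ and $X_-$ are the orthogonal sums of the spaces $H_{n-1}\ominus H_n$ over even and over odd $n\ge0$.

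Let $u\in X_+$, let $n$ be even, and let $v$ be the projection of $u$ onto $H_n^\perp$. Then $v$ is harmonic in $G_n$, and $u-v\in H_{n+1}$. For each ball $B$ of $G_n$, \eqref{E:children} and \eqref{E:shell} give
\[
 \int_{B\setminus G_{n+1}}|\nabla u|^2\le(1-c_0)\int_B|\nabla v|^2\le(1-c_0)\int_{2B\setminus B}|\nabla u|^2.
\]
These shells are disjoint and lie outside $\Omega$. Summing, we get
\[
 \int_\Omega|\nabla u|^2\le(1-c_0)\int_{\R^3\setminus\Omega}|\nabla u|^2\qquad(u\in X_+).
\]
With odd $n$ we get the same inequality on $X_-\subset H_0$, with $\Omega$ and its complement exchanged. The form $\int(1-2\chi)|\nabla u|^2$ is therefore uniformly positive on $X_+$ and uniformly negative on $X_-$. Testing $u_++u_-$ against $u_+-u_-$, as in the $\mathtt T$-coercivity method \cite{BCC}, shows that $1-2P\chi P$ is invertible. Hence $1-2A^1$ is invertible on $L^2(\Omega)^3$.

Finally, $\eta=\nu=2$, and we may take $k=0$. Write $A^\eta+B_0^\nu=XY$, with $Y\bE=(\bE,\curl\bE)\in L^2(\Omega)^6$ and $X(\bF,\bF')=2A^1\bF+2\curl g_0*\bF'$. Then $1-YX$ is triangular with diagonal entries $\pm(1-2A^1)$. It is invertible, and so is $1-XY$.
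\end{proof}

\end{document}
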